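\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}

\title{Coherent and incoherent photo-production of axions and neutrinos in dense matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal photons in supernovae and neutron stars can convert on nucleons into axions or neutrino pairs. We compute the low-energy rates beyond the Wess-Zumino-Witten (WZW) vertex and beyond the ideal gas. For neutrinos, the rate splits into an incoherent part, which is Pauli suppressed, and a coherent part, which is not. We fix the coherent part, at leading order in the density and in the chiral expansion, from threshold $\pi^0$ photo-production. At saturation density and $T=1$--$4$ MeV, the result is $10^3$--$10^6$ times the most recent estimate and about ten times the coherent WZW rate. The incoherent part is governed by the neutron magnetic moment and scales as $T^9$ rather than $T^{11}$. For light axions, we prove upper and lower bounds on the WZW emissivity that hold to all orders in the nuclear force. The upper bound is optimal.
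\end{abstract}

\section{Introduction}

A young compact star loses its heat through weakly coupled particles made in its core. Its thermal history tests the Standard Model and its extensions only to the extent that the production rates are known. One family of reactions is photo-production, $\gamma N\to Na$ and $\gamma N\to N\nu\bar\nu$, which receives a contribution from the gauged WZW term~\cite{WZW,HHH2}.

Harvey, Hill and Hill~\cite{HHH} observed that this term lets a massive photon decay to neutrinos in a background of baryons. The problem was revisited in Refs.~\cite{CGV1,V}, which found a much smaller rate, proportional to $T^{11}$, and concluded that Ref.~\cite{HHH} had missed Pauli blocking. The axion emissivity was computed for an ideal gas in Refs.~\cite{CGV2,V}. The vacuum axion amplitudes were refined in Refs.~\cite{Bai,CaoGuo}, and the $\Delta(1232)$ has recently been included in the competing bremsstrahlung channel~\cite{Arcangeli}.

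In this article we improve on these rates in three ways.
\begin{enumerate}
\item We show that Refs.~\cite{HHH} and~\cite{CGV1,V} compute two different terms, which must be added. The first dominates, and the WZW vertex supplies only about a third of its amplitude. The resulting rate is Eq.~\eqref{eq:coh}.
\item We compute the leading incoherent rates, Eqs.~\eqref{eq:axionpole} and~\eqref{eq:inc}. They carry two fewer powers of $T$ than the WZW rates.
\item We bound the WZW axion emissivity of an interacting medium from both sides in terms of static susceptibilities, Eq.~\eqref{eq:bound}.
\end{enumerate}
The medium is taken to be uniform, isotropic, parity invariant and in equilibrium. As in the works above, photons are narrow quasi-particles, statistically independent of the nucleon fluctuations, and the emitted particles escape freely.

\section{WZW lagrangian and the other photo-production vertices}
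\label{sec:vertices}

Neutrinos and axions couple to the quark current $\bar q\gamma^\mu\gamma_5(\tau_3/2)q$ as an external axial field,
\begin{equation}
\mathcal A_\mu=\frac{G_F}{\sqrt2}\,\ell_\mu,\quad \ell_\mu=\bar\nu\gamma_\mu(1-\gamma_5)\nu,
\qquad\text{or}\qquad
\mathcal A_\mu=\frac{C_A}{f_a}\,\partial_\mu a .
\end{equation}
Here $C_A\approx0.2$ for the KSVZ axion, and we neglect the strange-quark part of the neutral current. Integrating the $\omega$ meson out of the WZW lagrangian gives, for both channels,
\begin{equation}
\mathcal L_c=\lambda\,\epsilon^{\mu\nu\rho\sigma}J_\mu\mathcal A_\nu\partial_\rho A_\sigma
=\lambda\,J^0\,\bm B\cdot\bm{\mathcal A}+\dots,
\label{eq:contact}
\end{equation}
where $J^\mu$ is the baryon current and the second form fixes our sign convention. The coefficient used in Refs.~\cite{HHH,CGV1,CGV2} is
\begin{equation}
\lambda_\omega=\frac{e\,g_\omega^2}{4\pi^2m_\omega^2}=1.25\left(\frac{g_\omega}{10}\right)^2\text{GeV}^{-2}.
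\label{eq:lomega}
\end{equation}

\paragraph{The full contact coefficient.}
The anomaly does not fix $\lambda$. Hill showed that the $\Delta$ generates the same operator and dominates it in $\nu N\to\nu N\gamma$~\cite{Hill}. The link between that reaction and pion production was also used in Ref.~\cite{ZS}. Here we take $\lambda$ from the pion threshold.

Chiral symmetry requires $\mathcal A_\mu$ to enter Eq.~\eqref{eq:contact} through $u_\mu=\tau_3(\mathcal A_\mu-\partial_\mu\pi^0/f_\pi)+\dots$. The operator therefore gives a spin-independent $\gamma N\to\pi^0N$ amplitude $(\lambda/f_\pi)(\bm p_\pi\times\bm k)\cdot\bm\epsilon$, where $(\omega,\bm k)$ and $\bm\epsilon$ are the photon four-momentum and polarization. In the notation of Bernard, Kaiser and Mei{\ss}ner~\cite{BKM1}, this amplitude is $4\pi P_3^{\rm ct}(\hat{\bm p}_\pi\times\hat{\bm k})\cdot\bm\epsilon$, with $P_3^{\rm ct}=e\,b_P\,\omega|\bm p_\pi|$. Hence
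\begin{equation}
\lambda=4\pi e f_\pi\,b_P .
\label{eq:match}
\end{equation}
Loops do not contribute to $P_3$ at third chiral order~\cite{BKM1}. The same holds for the external field: a spin-independent $\epsilon$ tensor needs three Pauli matrices, so $\mathcal A_\mu$ must attach to the nucleon line through $g_A\bm\sigma\cdot\bm u$, just as the pion does.

As a check, the vector mesons give $b_P^V=5/(64\pi^3f_\pi^3)$ for the proton and $4/5$ of this for the neutron, for $g_\omega^2/m_\omega^2=9/(8f_\pi^2)$~\cite{BKM1}. The average is the $\omega$ contribution. Equation~\eqref{eq:match} turns it into $9e/(32\pi^2f_\pi^2)$, in exact agreement with Eq.~\eqref{eq:lomega}.

The fit to proton data is close to the resonance estimate $b_P^\Delta+b_P^V=(9.7+3.1)\ \text{GeV}^{-3}$~\cite{BKM2}. This gives $\lambda=4.5\ \text{GeV}^{-2}$ for the proton and, with the factor $4/5$ above, $4.3\ \text{GeV}^{-2}$ for the neutron. Higher orders can be estimated by moving the $\Delta$ denominator, $(m_\Delta-m_N)^2-\omega^2$, from threshold to $\omega=0$. This lowers the neutron value to $3.6\ \text{GeV}^{-2}$. We adopt
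\begin{equation}
\lambda=(4\pm1)\ \text{GeV}^{-2},
\label{eq:lambda}
\end{equation}
with an estimated truncation error. The sign is the one given by second-order perturbation theory for the $\Delta$ with quark-model couplings. The axion also has an isoscalar coupling, which brings an independent constant~\cite{Bai,CaoGuo}. We therefore keep its coefficient $\kappa_a$ general. The isovector part is $\kappa_a=\lambda C_A/f_a$.

\paragraph{Nucleon poles.}
There is also a vertex of lower order than Eq.~\eqref{eq:contact}. Its relativistic form appears in Refs.~\cite{Hill,CaoGuo}, and we need only its leading term. Consider a nucleon of charge $Z_Ne$ and magnetic moment $\mu_Ne/2m_N$, with
\begin{equation}
H_\gamma=-\frac{Z_Ne}{m_N}\bm A\cdot\bm p-\frac{\mu_Ne}{2m_N}\bm\sigma\cdot\bm B,\qquad
H_W=-\bm\sigma\cdot\bm W+\frac{\{W^0,\bm\sigma\cdot(\bm p-Z_Ne\bm A)\}}{2m_N}.
\end{equation}
For neutrinos $W_\mu=\pm g_A\mathcal A_\mu/2$, with the upper sign for protons. For axions $W_\mu=C_{aN}\partial_\mu a/2f_a$.

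At order $1/m_N$ the two time orderings have energy denominators $\pm\omega$, so they combine into $[-\bm\sigma\cdot\bm W,H_\gamma]/\omega$. Adding the $W^0\bm A$ term, and calling $\bm P$ the emitted momentum, we find
\begin{equation}
\mathcal T=\frac{e}{m_N}\,\bm\sigma\cdot\left\{Z_N\left[\frac{\bm\epsilon\cdot\bm P}{\omega}\bm W-\bm\epsilon\,W^0\right]-\mu_N\frac{\bm W\times(\bm k\times\bm\epsilon)}{\omega}\right\}.
\label{eq:pole}
\end{equation}
The vector neutral current of the neutron commutes with $H_\gamma$ at this order and drops out. The reduction to a commutator uses only that $H_\gamma$ leaves the energy unchanged, up to $\bm k\cdot\bm v$. For neutrons it therefore holds in the presence of spin-conserving forces. Being linear in $\bm\sigma$, $\mathcal T$ then does not interfere with Eq.~\eqref{eq:contact}.

\paragraph{The medium.}
By the golden rule, the rate due to Eq.~\eqref{eq:contact} depends on the medium only through
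\begin{equation}
\int d^4x\,e^{iq\cdot x}\langle J^\mu(x)J^\nu(0)\rangle
=n^2\,\delta^\mu_0\delta^\nu_0\,(2\pi)^4\delta^4(q)+S^{\mu\nu}(q_0,\bm q).
\label{eq:split}
\end{equation}
Here $n=\langle J^0\rangle$, and $S^{\mu\nu}$ is the correlator of $J^\mu-\langle J^\mu\rangle$. Both terms are non-negative. In an ideal gas with occupation numbers $f_i$, they are the two Wick contractions, with weights $f_if_j$ and $f_i(1-f_j)$. In the first, coherent, term each nucleon stays in the state it already occupies, so there is no Pauli blocking. Reference~\cite{HHH} keeps the first term, while Refs.~\cite{CGV1,V} keep the second.

From now on $q=|\bm q|$. Let $S_L=S^{00}$, and let $S_T$ and $S_\sigma$ be the correlators of one transverse component of $\bm J$ and one component of $N^\dagger\bm\sigma N$. The fluctuation-dissipation theorem reads
\begin{equation}
S_X=2\pi T\,g(q_0/T)\,\rho_X(q_0,q),\qquad g(z)=\frac{z}{1-e^{-z}},\qquad \chi_X(q)=\int dq_0\,\rho_X .
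\label{eq:FDT}
\end{equation}
The functions $\rho_X$ are non-negative and even in $q_0$, and the $\chi_X$ are the static susceptibilities. For slow nucleons $S_X\to2\pi T\chi_X\delta(q_0)$. The target density in a dilute-gas rate is then replaced by $T\chi_X$, as in the treatment of Primakoff screening~\cite{Raffelt86}. In an ideal gas at small $q$, both $\chi_L$ and $\chi_\sigma$ equal $n/T$ in the non-degenerate limit and $m_Np_F/\pi^2$ in the degenerate one.

\section{Photo-production of axions}
\label{sec:axions}

The coherent term vanishes for axions, since $\bm B\cdot\bm P=0$ when $\bm P=\bm k$. We treat the incoherent term without approximating $S^{\mu\nu}$, so that recoil, collective modes and multi-nucleon excitations are all included. We set $m_a=m_\gamma=0$, which is appropriate when both masses are small compared with the typical energy $8T$.

For an axion of four-momentum $(E,\bm P)$, define $V^\mu=\epsilon^{\mu\nu\rho\sigma}P_\nu k_\rho\epsilon_\sigma$. The contact emissivity is
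\begin{equation}
Q_a^c=\kappa_a^2\int\frac{d^3k}{(2\pi)^32\omega}\frac{d^3P}{(2\pi)^32E}\,E\,f_\gamma(\omega)\sum_{\rm pol}V_\mu V_\nu S^{\mu\nu},
\end{equation}
where $f_\gamma$ is the Bose distribution, $q_0=\omega-E$ and $\bm q=\bm k-\bm P$. Put $s=\omega+E$ and $w=q_0/q$. The measure becomes $q\,dq\,ds\,dq_0/64\pi^4$ on the domain $|q_0|<q<s$, and
\begin{equation}
\sum_{\rm pol}V_0^2=|\bm k\times\bm P|^2=\frac{q^2}{4}(1-w^2)(s^2-q^2),\qquad
-\sum_{\rm pol}V_\mu V^\mu=2(k\cdot P)^2=\frac{q^4}{2}(1-w^2)^2 .
\end{equation}
Both $V^\mu$ and $J^\mu$ are orthogonal to $q^\mu$, so their components along $\bm q$ are $wV^0$ and $wJ^0$. It follows that
\begin{equation}
V_\mu J^\mu=(1-w^2)V^0J^0-\bm V_\perp\cdot\bm J_\perp,\qquad
\sum_{\rm pol}\bm V_\perp^2=\frac{q^2}{4}(1-w^2)^2(s^2+q^2).
\end{equation}
Isotropy removes the cross term between $J^0$ and $\bm J_\perp$. With Eq.~\eqref{eq:FDT} we obtain
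\begin{equation}
Q_a^c=\frac{\kappa_a^2T}{128\pi^3}\int_0^\infty\!dq\,q^3\!\int_q^\infty\!ds\!\int_{-q}^{q}\!dq_0\,(1-w^2)^2\,\Phi\,
\Big[(1-w^2)(s^2-q^2)\rho_L+(s^2+q^2)\rho_T\Big].
\label{eq:exact}
\end{equation}
Here $\Phi(s,q_0)$ is the part of $Ef_\gamma(\omega)g(q_0/T)$ that is even in $q_0$. Its elastic value is $\Phi_0=(s/2)f_\gamma(s/2)$.

\paragraph{Bounding the thermal factor.}
Let $u=s/2T$, $y=q_0/2T$, $t=y/u$ and $h(z)=1/(1-e^{-z})$. We claim that
\begin{equation}
\frac{y}{\sinh y}\,\Phi_0\;\le\;\Phi\;\le\;\frac{\Phi_0}{(1-w^2)^2}.
\label{eq:lemma}
\end{equation}
Direct substitution gives
\begin{equation}
\frac{\Phi}{\Phi_0}=\frac{y}{\sinh y}\;\frac{(u-y)h(u+y)+(u+y)h(u-y)}{2u\,h(u)}.
\label{eq:ratio}
\end{equation}
The last numerator equals $u[h(u+y)+h(u-y)]+y[h(u-y)-h(u+y)]$. It is at least $2uh(u)$, because $h$ is convex and decreasing for positive arguments. This proves the left inequality.

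For the right inequality, note that $g(z)=zh(z)$ is log-concave, since
\[
(\ln g)''=\frac{1}{4\sinh^2(z/2)}-\frac1{z^2}<0 .
\]
Thus $g(u\pm y)\le g(u)e^{\pm by}$, where $b=1/u-1/(e^u-1)$ lies between $0$ and $1/2$. Inserting this in Eq.~\eqref{eq:ratio} and using $ty\ge0$,
\begin{equation}
\frac{\Phi}{\Phi_0}\le\frac{y}{\sinh y}\,\frac{(1+t^2)\cosh by-2t\sinh by}{1-t^2}
\le\frac{y/2}{\sinh(y/2)}\,\frac{1+t^2}{1-t^2}\le\frac{1}{(1-t^2)^2}.
\end{equation}
Since $|t|=|q_0|/s\le|w|$, Eq.~\eqref{eq:lemma} follows.

\paragraph{Bounding the emissivity.}
Let $\bar\chi_L$ and $\bar\chi_T$ be the averages of $\chi_L(q)$ and $\chi_T(q)$ with weights proportional to $q^3\int_q^\infty ds\,(s^2\mp q^2)\Phi_0$, with the upper sign for $L$. The normalizations follow from
\begin{equation}
\int_0^s dq\,q^3(s^2-q^2)=\frac{s^6}{12},\qquad
\int_0^s dq\,q^3(s^2+q^2)=\frac{5s^6}{12},\qquad
\int_0^\infty d\omega\,\omega^7f_\gamma=\frac{8\pi^8T^8}{15}.
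\end{equation}
For an upper bound, insert the right inequality of Eq.~\eqref{eq:lemma} in Eq.~\eqref{eq:exact}, use $1-w^2\le1$, and extend the $q_0$ integral to the real line.

For a lower bound, drop $\rho_T$ and insert the left inequality. For every real $q_0$,
\begin{equation}
\theta(1-w^2)\,(1-w^2)^3\frac{y}{\sinh y}\;\ge\;1-3w^2-\frac{y^2}{6}.
\end{equation}
For $|w|>1$ the right side is negative. For $|w|\le1$ the claim follows from $(1-w^2)^3\ge1-3w^2$, from $y/\sinh y\ge1-y^2/6$, and from $XY\ge X+Y-1$ for $X,Y\in[0,1]$.

Non-relativistic nucleons with local forces obey the $f$-sum rule, $\int dq_0\,q_0^2\rho_L=nq^2/m_N$. Integrating the right side against $\rho_L$ then gives $\chi_L-(n/m_N)(3+q^2/24T^2)$. With the longitudinal weight, $\langle q^2\rangle=\langle s^2\rangle/2=144\,T^2\zeta(10)/\zeta(8)<144\,T^2$. We have proved
\begin{equation}
\boxed{\;\bar\chi_L-\frac{9n}{m_N}\;\le\;\frac{45\,Q_a^c}{2\pi^5\kappa_a^2T^9}\;\le\;\bar\chi_L+5\bar\chi_T\;}
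\label{eq:bound}
\end{equation}

The upper bound uses only positivity, detailed balance and current conservation. It holds at any degeneracy, in superfluid phases, and for any combination of the proton and neutron currents. It survives restoring the $\omega$ propagator, which only reduces the amplitude at spacelike momentum. Its coefficients are optimal, since it is saturated when the spectral weight concentrates at $q_0=0$.

For neutron matter with $12T\ll p_F$, the susceptibilities take their long-wavelength values. Then $\chi_L=n/(m_Nc^2)$, where $c$ is the isothermal sound speed, and $\chi_T\le n/m_N$, because $m_N\chi_T$ is the normal-fluid density. Equation~\eqref{eq:bound} becomes
\begin{equation}
Q_a^c=\frac{2\pi^5}{45}\,\frac{\kappa_a^2\,n\,T^9}{m_Nc^2}\;r,\qquad 1-9c^2\le r\le1+5c^2 .
\end{equation}
For $c^2\approx0.04$, the free-gas value at saturation density, $r$ lies between $0.6$ and $1.2$. The equation of state alone thus fixes the rate within a factor of two. The non-degenerate rate of Refs.~\cite{CGV2,V} is the special case $T\bar\chi_L=n$, $m_N\to\infty$.

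Replacing $\lambda_\omega$ by Eq.~\eqref{eq:lambda} multiplies the isovector rate by ten. This is about the gap found in Ref.~\cite{CGV2} between the WZW and data-driven rates at $T=40$ MeV. The comparison is only indicative, since the $\Delta$ acts as a contact term only for $8T\ll m_\Delta-m_N$.

\paragraph{Nucleon poles.}
In Eq.~\eqref{eq:pole} set $W^\mu=(C_{aN}/2f_a)(\omega,\bm P)$. The structures multiplying $Z_N$ and $\mu_N$ each have the polarization sum $(C_{aN}\omega/2f_a)^2(1+\cos^2\theta)$, and their interference is odd in $\cos\theta$. The cross section is therefore $\alpha C_{aN}^2(Z_N^2+\mu_N^2)\omega^2/(6f_a^2m_N^2)$. For an ideal gas of slow nucleons, at any degeneracy,
\begin{equation}
Q_a^{\rm pole}=\frac{4\pi^4}{189}\,\frac{\alpha\,T^7}{f_a^2m_N^2}\sum_{N=p,n}C_{aN}^2\,(Z_N^2+\mu_N^2)\,\chi_{\sigma,N}.
\label{eq:axionpole}
\end{equation}
For the KSVZ values $C_{ap}\approx-0.43$ and $C_{an}\approx0$~\cite{CaoGuo}, the ratio of this rate to the isovector contact rate is about $(56\ \text{MeV}/T)^2\chi_{\sigma,p}/\chi_L$. The pole term dominates at low temperature.

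\section{Photo-production of neutrinos}
\label{sec:neutrinos}

Summing over neutrino pairs of total four-momentum $P^\mu$ gives, for each of the $n_F=3$ flavours,
\begin{equation}
L^{\mu\nu}=\int\frac{d^3p_1\,d^3p_2}{(2\pi)^64E_1E_2}(2\pi)^4\delta^4(P-p_1-p_2)\sum\ell^\mu\ell^{\nu*}
=\frac{P^\mu P^\nu-g^{\mu\nu}P_\alpha P^\alpha}{3\pi}.
\label{eq:L}
\end{equation}

\paragraph{Coherent emission.}
The amplitude that leaves the medium unchanged is the neutral current induced by the photon, contracted with $\mathcal A_\mu$. By isotropy and parity, a transverse photon induces a vector current along $\bm\epsilon$ and an axial current $\xi(\omega,k)\bm B$. A longitudinal photon induces no axial current.

For linear polarization the two induced currents are orthogonal, and $L^{ij}\propto\delta^{ij}$ on the transverse plane, so they do not interfere. The vector current gives ordinary plasmon decay~\cite{BS,VKK}. The axial current adds, per flavour, the width
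\begin{equation}
\Gamma=\frac{Z_\gamma}{2\omega}\frac{G_F^2}{2}|\xi|^2B_iB_j^*L^{ij}
=\frac{Z_\gamma G_F^2|\xi|^2\,k^2(\omega^2-k^2)}{12\pi\omega},
\label{eq:width}
\end{equation}
where $Z_\gamma$ is the residue of the photon pole. This has the form of the axial term of Ref.~\cite{BS} and holds for any nuclear force. In neutron-rich matter we consider four contributions to $\xi$, quoting numbers at $n=0.16\ \text{fm}^{-3}$.

\emph{(i) The contact term} gives $\xi=\lambda n=4.9$ MeV, by Eq.~\eqref{eq:split}.

\emph{(ii) Free neutrons.} The photon shifts the energy of a moving neutron by $\delta E=-(\mu_ne/2m_N)\,\bm\sigma\cdot(\bm B-\bm v\times\bm E)$. The collisionless kinetic equation gives
\[
\delta f=-f'\,\frac{\bm k\cdot\bm v}{\omega-\bm k\cdot\bm v}\,\delta E,
\]
where $f'$ is the energy derivative of the Fermi distribution. We expand to order $v^2$ and use $\bm k\times\bm E=\omega\bm B$ and $-2\int d^3p\,f'v_iv_j/(2\pi)^3=\delta_{ij}n/m_N$. Multiplying the induced spin density by $-g_A/2$ gives, at any degeneracy,
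\begin{equation}
\delta\xi_{\rm free}=\beta\,\frac{n}{m_N}\left(1-\frac{k^2}{\omega^2}\right)\le0.26\ \text{MeV},\qquad
\beta=\frac{e\,g_A|\mu_n|}{4m_N}.
\end{equation}

\emph{(iii) Electrons.} The axial polarization function of Ref.~\cite{BS} gives $|\delta\xi_e|\le eE_{F,e}/12\pi^2$, which is $0.31$ MeV for a Fermi energy of $120$ MeV. Its sign is opposite for $\nu_e$ and for $\nu_{\mu,\tau}$.

\emph{(iv) Nuclear correlations.} Tensor and spin-orbit forces allow a spin response even at $k=0$~\cite{OHP}. Let $s_\sigma(\omega')\ge0$ be the zero-temperature strength per neutron of one spin component, with moments $s_j=\int d\omega'\,\omega'^{\,j}s_\sigma$. Second-order perturbation theory with one-body currents gives
\begin{equation}
\delta\xi_{\rm corr}=2\beta n\int_0^\infty d\omega'\,\frac{\omega'\,s_\sigma(\omega')}{\omega'^2-(\omega+i0)^2}
\;\xrightarrow{\;\omega\to0\;}\;2\beta n\,s_{-1}\;\ge\;2\beta n\,\frac{s_0^2}{s_1}.
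\label{eq:corr}
\end{equation}
The last step is the Cauchy-Schwarz inequality. For photons well below the typical excitation energy of about $50$ MeV, these correlations therefore increase the amplitude. The published moments $s_0=0.20(1)$ and $s_1=11(1)$ MeV~\cite{Shen} give $\delta\xi_{\rm corr}/n\gtrsim1.4\ \text{GeV}^{-2}$, as much as the WZW term itself. The moments depend on the Hamiltonian (see Ref.~\cite{Sobczyk} for chiral forces). Two-body currents also enter beyond linear order in the density, and we have not determined their sign. We leave both effects out of our numbers.

Contributions (ii) and (iii) are each at most about $6\%$ of (i), so we set $\xi=\lambda n$. Take $\omega^2=k^2+m_\gamma^2$ and $Z_\gamma=1$. The emissivity is $\int dk\,k^2f_\gamma\,\omega\Gamma/\pi^2$, summed over flavours. Using $\int dk\,k^4e^{-\omega/T}=3m_\gamma^3T^2K_3(m_\gamma/T)$, we obtain
\begin{equation}
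\boxed{\;Q_\nu^{\rm coh}=\frac{n_FG_F^2}{4\pi^3}\,(4\pi ef_\pi b_P)^2\,n^2\,m_\gamma^5\,T^2\sum_{j=1}^\infty\frac{K_3(jm_\gamma/T)}{j^2}\;}
\label{eq:coh}
\end{equation}
For $\lambda\to\lambda_\omega$ and $m_\gamma\gg T$, this is $3/2$ times the result of Ref.~\cite{HHH} as quoted in Ref.~\cite{CGV1}. The poorly known factor $g_\omega^4$ of those works has been replaced by a constant of pion photo-production.

\paragraph{Incoherent emission.}
For slow neutrons the pair carries energy $\omega$ and any momentum $|\bm P|<\omega$. Equation~\eqref{eq:L} gives
\begin{equation}
\int_{|\bm P|<\omega}\frac{d^3P}{(2\pi)^3}L^{ij}
=\frac{\delta^{ij}}{6\pi^3}\int_0^\omega dP\,P^2\left(\omega^2-\tfrac23P^2\right)=\frac{\omega^5}{30\pi^3}\,\delta^{ij}.
\end{equation}
We square Eqs.~\eqref{eq:pole} and~\eqref{eq:contact} and include the photon normalization $1/2\omega$. The rates per photon and per unit target density are
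\begin{equation}
R_{\rm pole}=\frac{\alpha G_F^2g_A^2\mu_n^2}{60\pi^2m_N^2}\,k^2\omega^2,\qquad
R_c=\frac{G_F^2\lambda^2}{120\pi^3}\,k^2\omega^4 .
\end{equation}
As a check, for general $Z_N$, axial charge $c_A$ and $k=\omega$, the same integration gives $\alpha G_F^2c_A^2\omega^4(3Z_N^2+7\mu_N^2)/(105\pi^2m_N^2)$. At $Z_N=\mu_N=1$ this is the axial part of the low-energy photoneutrino cross section on electrons~\cite{Dicus}.

The effective target densities are $T\chi_\sigma$ and $T\chi_L$, so that
\begin{align}
Q_\nu^{\rm inc}&=\frac{n_FG_F^2T}{60\pi^4}\int dk\,k^4\omega^3f_\gamma
\left[\frac{\alpha g_A^2\mu_n^2}{m_N^2}\chi_\sigma+\frac{\lambda^2\omega^2}{2\pi}\chi_L\right]\nonumber\\
&\xrightarrow{\;m_\gamma\to0\;}\;n_FG_F^2\left[\frac{2\pi^4}{225}\frac{\alpha g_A^2\mu_n^2}{m_N^2}\chi_\sigma T^9+\frac{16\pi^5}{495}\lambda^2\chi_LT^{11}\right].
\label{eq:inc}
\end{align}
The first term, absent from Refs.~\cite{CGV1,V}, is $(16\ \text{MeV}/T)^2\chi_\sigma/\chi_L$ times the second.

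For $x=m_\gamma/T\neq0$, Boltzmann statistics is accurate to better than one percent. The identity $\int dk\,k^{2j}e^{-\omega/T}/\omega=(2j-1)!!\,(m_\gamma T)^jK_j(x)$ gives
\begin{align}
\int dk\,k^4\omega^3e^{-\omega/T}&=T^8\left(105x^4K_4+30x^5K_3+3x^6K_2\right),\\
\int dk\,k^4\omega^5e^{-\omega/T}&=T^{10}\left(945x^5K_5+315x^6K_4+45x^7K_3+3x^8K_2\right).
\end{align}
By the Bessel recursion, the second bracket is three times the function $\mathcal H(x)$ of Ref.~\cite{CGV1}. Our contact term thus has the same dependence on $x$ as the rate of Refs.~\cite{CGV1,V}, which was obtained with further kinematic approximations. At equal coupling, ours is smaller by the factor $2v_F/15\approx0.05$, where $v_F=p_F/m_N$.

We can also compute the leading error due to neutron motion, for an ideal degenerate gas and massless Boltzmann photons. The reaction is elastic in the rest frame of a neutron with velocity $\bm v$ and Lorentz factor $\gamma_v$. Transforming to the frame of the star replaces $\omega f_\gamma(\omega)$ by
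\[
(\omega+\bm v\cdot\bm P)\,f_\gamma\big(\gamma_v(\omega+\bm v\cdot\bm k)\big)\,g(\gamma_v\,\bm v\cdot\bm q/T).
\]
In both channels $\langle\bm k\cdot\bm P\rangle=0$ and $\langle\bm P^2\rangle=\eta\,\omega^2$, with $\eta=11/21$. Averaging over the direction of $\bm v$ gives the factor
\begin{equation}
1+v_F^2\left[\frac{(1+\eta)\,\omega^2}{36T^2}-\frac{(3+\eta)\,\omega}{6T}\right]+O(v_F^4).
\end{equation}
The two terms of Eq.~\eqref{eq:inc} are thus multiplied by $1-1.65v_F^2$ and $1-1.22v_F^2$, a change of $15$--$20\%$ at saturation density. For the axion contact term, where $\eta=1$, the same formula gives $1-4v_F^2/3$. This agrees with the independent expansion of Eq.~\eqref{eq:exact}, which gives $1-3v_F^2+5v_F^2/3$.

\paragraph{Comparison.}
Table~\ref{tab:rates} evaluates the closed formulas above. Its last row is transverse plasmon decay through the vector electron loop~\cite{BS},
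\[
Q=\sum C_V^2\,\frac{G_F^2m_\gamma^8T}{48\pi^4\alpha}\sum_j\frac{K_2(jx)}{j},\qquad \sum C_V^2=0.93,
\]
in the same approximation for the photon dispersion.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Process & $T=1$ MeV & $T=2$ MeV & $T=4$ MeV\\ \hline
Rate of Refs.~\cite{CGV1,V}, $g_\omega=10$ & $3.1\times10^{20}$ & $1.9\times10^{24}$ & $5.2\times10^{27}$\\
Coherent, WZW only, $g_\omega=10$ & $2.0\times10^{25}$ & $9.7\times10^{27}$ & $8.5\times10^{29}$\\ \hline
Incoherent contact, Eq.~\eqref{eq:inc} & $1.5\times10^{20}$ & $9.3\times10^{23}$ & $2.5\times10^{27}$\\
Incoherent pole, Eq.~\eqref{eq:inc} & $1.9\times10^{22}$ & $4.9\times10^{25}$ & $3.9\times10^{28}$\\
Coherent, Eq.~\eqref{eq:coh} & $2.0\times10^{26}$ & $9.9\times10^{28}$ & $8.7\times10^{30}$\\ \hline
Electron loop & $3.7\times10^{27}$ & $6.9\times10^{29}$ & $2.1\times10^{31}$\\ \hline
\end{tabular}
\caption{Neutrino emissivities in $\text{erg}\,\text{cm}^{-3}\,\text{s}^{-1}$ for $n=0.16\ \text{fm}^{-3}$ and $m_\gamma=8$ MeV. The middle block uses $\lambda=4\ \text{GeV}^{-2}$, $g_A=1.27$ and ideal-gas susceptibilities, at leading order in $v_F$.}
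\label{tab:rates}
\end{table}

The coherent term exceeds the rate of Refs.~\cite{CGV1,V} by a factor between $2\times10^3$ and $7\times10^5$. It amounts to $6$--$40\%$ of the electron loop and overtakes it near $T=7$ MeV. For $\nu_\mu$ and $\nu_\tau$, which have $C_V\approx-0.04$, it is already about ten times the vector electron loop at $T=1$ MeV.

The ratio $Q_\nu^{\rm coh}/(T/\text{MeV})^8$ peaks near $x=5$, at $4\times10^{26}\ \text{erg}\,\text{cm}^{-3}\,\text{s}^{-1}$. This lies inside the ranges adopted in Ref.~\cite{CGV1} for bremsstrahlung, $10^{24}$--$10^{28}$, and for modified URCA, $10^{26}$--$10^{29}$. It remains well below their upper ends.

\section{Summary and outlook}

Neutrino photo-production on nucleons at MeV temperatures is dominated by a coherent term, which degeneracy does not suppress. At leading order its strength follows from threshold pion photo-production. The rate is about ten times the coherent WZW value, and three to six orders of magnitude above the incoherent estimate. It is a sizeable part of plasmon decay in the core, although we do not expect it to control the cooling when modified URCA is unsuppressed. For light axions, Eq.~\eqref{eq:bound} replaces the ideal-gas limits by bounds that are valid in the interacting medium.

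These results differ in accuracy. Equations~\eqref{eq:split}, \eqref{eq:bound} and~\eqref{eq:width} hold to all orders in the nuclear force under the stated assumptions. The value $\xi=\lambda n$ is the leading term in the chiral and density expansions. Given Eqs.~\eqref{eq:lambda} and~\eqref{eq:corr}, we estimate that the coherent rate is uncertain by a factor of two to three at saturation density. Reducing this error requires a calculation of $\xi$ with consistent nuclear forces and two-body currents.

\begin{thebibliography}{99}
\footnotesize
\bibitem{WZW} J.~Wess and B.~Zumino, \emph{Phys. Lett. B} \textbf{37} (1971) 95; E.~Witten, \emph{Nucl. Phys. B} \textbf{223} (1983) 422.
\bibitem{HHH2} J.~A.~Harvey, C.~T.~Hill and R.~J.~Hill, \emph{Phys. Rev. D} \textbf{77} (2008) 085017, arXiv:0712.1230.
\bibitem{HHH} J.~A.~Harvey, C.~T.~Hill and R.~J.~Hill, \emph{Phys. Rev. Lett.} \textbf{99} (2007) 261601, arXiv:0708.1281.
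\bibitem{CGV1} S.~Chakraborty, A.~Gupta and M.~Vanvlasselaer, \emph{JCAP} \textbf{10} (2023) 030, arXiv:2306.15872.
\bibitem{V} M.~Vanvlasselaer, \emph{Photo-production of axions and neutrinos in compact objects}, arXiv:2409.13618.
\bibitem{CGV2} S.~Chakraborty, A.~Gupta and M.~Vanvlasselaer, arXiv:2403.12169.
\bibitem{Bai} Y.~Bai, T.-K.~Chen, J.~Liu and X.~Ma, arXiv:2406.11948.
\bibitem{CaoGuo} X.-H.~Cao and Z.-H.~Guo, arXiv:2408.15825.
\bibitem{Arcangeli} P.~Arcangeli, K.~Springmann, M.~Stadlbauer, S.~Stelzl and A.~Weiler, arXiv:2611.33292.
\bibitem{Hill} R.~J.~Hill, \emph{Phys. Rev. D} \textbf{81} (2010) 013008, arXiv:0905.0291.
\bibitem{ZS} X.~Zhang and B.~D.~Serot, arXiv:1208.1553.
\bibitem{BKM1} V.~Bernard, N.~Kaiser and U.-G.~Mei{\ss}ner, \emph{Z. Phys. C} \textbf{70} (1996) 483, hep-ph/9411287.
\bibitem{BKM2} V.~Bernard, N.~Kaiser and U.-G.~Mei{\ss}ner, hep-ph/9512234.
\bibitem{Raffelt86} G.~G.~Raffelt, \emph{Phys. Rev. D} \textbf{33} (1986) 897.
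\bibitem{BS} E.~Braaten and D.~Segel, \emph{Phys. Rev. D} \textbf{48} (1993) 1478, hep-ph/9302213.
\bibitem{VKK} D.~N.~Voskresensky, E.~E.~Kolomeitsev and B.~K\"ampfer, \emph{JETP} \textbf{87} (1998) 211, astro-ph/9802251.
\bibitem{OHP} E.~Olsson, P.~Haensel and C.~J.~Pethick, \emph{Phys. Rev. C} \textbf{70} (2004) 025804.
\bibitem{Shen} G.~Shen, S.~Gandolfi, S.~Reddy and J.~Carlson, arXiv:1205.6499.
\bibitem{Sobczyk} J.~E.~Sobczyk, W.~Jiang and A.~Roggero, arXiv:2407.20986.
\bibitem{Dicus} D.~A.~Dicus, \emph{Phys. Rev. D} \textbf{6} (1972) 941.
\end{thebibliography}

\end{document}
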